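\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\vv}[1]{\mathbf{#1}}

\title{Separating the Two Photon Directions in $J/\psi$ and $\Upsilon$
Photoproduction in $pp$ and $\overline pp$ Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $pp\to ppV$, the meson can come from a high-energy photon of one beam or a
low-energy photon of the other. Present analyses take the low-energy cross
section from outside the measurement, and the photon flux from a model of gap
survival. We show that, in the standard eikonal description, the linear
polarization of the meson can replace both inputs. An integral transform of the
$\cos2\phi$ decay modulation removes the two-source interference from the $p_T$
spectrum. A sum rule for the same modulation measures the absorbed photon flux.
Untagged data at one beam energy and one rapidity then give the forward
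$\gamma p$ cross sections at both photon energies, up to a choice of root and a
small phase. We bound the remainder without knowing the survival profile. For
$J/\psi$ production at $y=3$ at the LHC, with Gaussian proton shapes, its effect
is below 3\%. The measurement needs larger samples than have been published.
\end{abstract}

\section{Introduction}

Proton colliders reach $\gamma p$ energies far beyond those of HERA. Klein and
Nystrand \cite{KN} calculated exclusive $J/\psi$ and $\Upsilon$ photoproduction
at these machines and found that the two production amplitudes interfere, with
opposite signs in $pp$ and $\overline pp$ collisions. They also identified two
obstacles to extracting the $\gamma p$ cross section. Away from $y=0$, two photon
energies contribute at each rapidity. In addition, the flux depends on how
hadronic collisions are excluded; their two prescriptions differed by about 20\%.
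They suggested that the strength of the interference might separate the two
photon energies, but did not give a procedure.

Both obstacles remain \cite{review}. LHCb obtains the high-energy cross section
by subtracting a low-energy contribution taken from a fit or a calculation
\cite{LHCb}. The gap survival factors come from an eikonal model \cite{JMRT}. With
ions, the ambiguity can be removed by neutron tagging \cite{neutron} or by using
asymmetric beams \cite{MS}. Neither method applies to $pp$ collisions.

Here we show that the decay angular distribution contains the missing
information. The main result is Eq.~(\ref{main}), with its solution
(\ref{solution}) and the bounds in Table~1. It involves three numbers measured at
a single rapidity. It needs no value for the survival factor, no
parameterization of the energy dependence and no proton tagging. We first set up
the amplitude and remove the interference from the $p_T$ spectrum. We then
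separate the two directions, bound the remainder, and discuss what a measurement
would require.

The ingredients are known. The interference was introduced in
Ref.~\cite{interfere}, and absorption in $pp$ collisions was studied in
Refs.~\cite{KMR,SS}. The $\cos2\phi$ modulation has been calculated for ions
\cite{Xing,Zha,MSSSZ}, and STAR has used it empirically to correct nuclear radii
for interference \cite{STAR}. A recent event generator applies the same amplitude
to protons \cite{Sartre}. These calculations predict distributions from an assumed
survival profile and assumed photoproduction amplitudes; we treat the inverse
problem. The integral transform we use is borrowed from weak gravitational
lensing, where it relates shear to surface density \cite{lensing}. To our
knowledge, its application here, the flux sum rule and the bounds are new.

\section{Photoproduction}

Let the meson have mass $M_V$, rapidity $y\ge0$ and transverse momentum $\vv p$.
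We work at leading order in $p/M_V$. The two photon energies are
$k_\pm=(M_V/2)e^{\pm y}$, and the $\gamma p$ energies are given by
$W_\pm^2=2k_\pm\sqrt s$. With $\kappa_\pm=k_\pm/\gamma$, where $\gamma$ is the
beam Lorentz factor, the photon field at transverse distance $\vv x$ from the
emitter is proportional to
\begin{equation}
\vv E_\pm(\vv x)=-\nabla\!\int d^2u\,\rho(u)\,K_0(\kappa_\pm|\vv x-\vv u|).
\end{equation}
Here $\rho$ is the transverse charge density. The $\gamma p\to Vp$ amplitude has
the transverse profile $A_\pm\tau_\pm(x)$. The functions $\rho$ and $\tau_\pm$ are
non-negative, rotationally symmetric and normalized to one. The complex numbers
$A_\pm$ are normalized so that
\begin{equation}
\sigma_\pm\equiv|A_\pm|^2=\frac{d\sigma}{dt}(\gamma p\to Vp)\Big|_{t=0,\;W=W_\pm}.
\end{equation}
These two forward cross sections are what we want to determine. We also define
\begin{equation}
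Z=2\,{\rm Re}\,A_+A_-^*=2\sqrt{\sigma_+\sigma_-}\,\cos\delta .
\end{equation}

We assume helicity conservation, so that the meson inherits the photon
polarization. At impact parameter $\vv b$, the production amplitude is then the
transverse vector \cite{SS,Xing,MSSSZ,Sartre}
\begin{equation}
\vv M=\int d^2x\,e^{-i\vv p\cdot\vv x}\big[A_+\tau_+(x)\,\vv E_+(\vv x-\vv b)
+\eta A_-\tau_-(|\vv x-\vv b|)\,\vv E_-(\vv x)\big],
\label{amp}
\end{equation}
with $\eta=+1$ for $pp$ and $\eta=-1$ for $\overline pp$. Let $P(b)$ be the
probability that no hadronic interaction occurs. The polarization matrix of the
meson is
\begin{equation}
C_{ij}(\vv p)=\frac1\pi\int d^2b\,P(b)\,{\rm Re}\,M_iM_j^* .
\end{equation}
Its trace $C_0$ gives the spectrum, $d\sigma/dy\,dp^2=(\alpha/\pi)C_0$. The
combination $C_2=(2\hat p_i\hat p_j-\delta_{ij})C_{ij}$ measures the linear
polarization along $\vv p$. Both are observable, since the dilepton decay is
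distributed as
\begin{equation}
C_0(p)(1+\cos^2\theta)-C_2(p)\sin^2\theta\cos2\phi ,
\end{equation}
where $\theta$ is the lepton polar angle in the meson frame and $\phi$ is its
azimuth relative to $\vv p$.

We treat $P$, $\rho$ and $\tau_\pm$ as unknown, and assume that $1-P$, $\rho$ and
$\tau_\pm$ fall at least exponentially beyond a hadronic length $\ell$. The sign
$\simeq$ means that terms of order $\kappa_+^2\ell^2\ln(1/\kappa_+\ell)$, in units
of $\sigma_++\sigma_-$ where appropriate, have been dropped. For the $J/\psi$ at
$\sqrt s=13$ TeV and $y=3$, $\kappa_+=4.5$ MeV and $\kappa_+^2\ell^2\sim10^{-3}$.

The convolution $\vv E_\pm*\tau_\pm$ is a radial field; call its magnitude
$e_\pm(b)$. Setting $\vv p=0$ in Eq.~(\ref{amp}) gives
\begin{equation}
C_0(0)=\sigma_+L_{++}+\sigma_-L_{--}-\eta ZL_{+-},\qquad
L_{mn}=\frac1\pi\int d^2b\,P\,e_me_n .
\label{C00}
\end{equation}
Thus $(\alpha/\pi)L_{\pm\pm}$ is the photon flux $k\,dn/dk$ for forward
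production, including absorption. This is the quantity usually taken from a model.

\section{Interferometry and $p_T$ spectrum}

The interference is simplest in terms of the variable $\vv r$ conjugate to
$\vv p$. Write $C_{ij}=\int d^2r\,e^{-i\vv p\cdot\vv r}c_{ij}(\vv r)$. By symmetry,
$c_{ij}$ has only two components: $c_\parallel(r)$ along $\vv r$, and $c_\perp(r)$
perpendicular to it. The angular integrals give
\begin{equation}
C_0=\int d^2r\,J_0(pr)(c_\parallel+c_\perp),\qquad
C_2=-\int d^2r\,J_2(pr)(c_\parallel-c_\perp).
\label{hankel}
\end{equation}
Since $2\int_z^\infty J_2(z')\,dz'/z'=J_0(z)+J_2(z)$, the measurable combination
\begin{equation}
F(p)\equiv C_0(p)-C_2(p)+2\int_p^\infty\frac{dp'}{p'}\,C_2(p')
=2\int d^2r\,J_0(pr)\,c_\perp(r)
\label{F}
\end{equation}
depends on $c_\perp$ alone.

The matrix $c_{ij}$ is the autocorrelation of the bracket in Eq.~(\ref{amp}), so
$\vv r$ is the separation of the production points in the amplitude and in its
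conjugate. There are two direct terms,
\begin{equation}
c^\pm_{ij}=\frac{\sigma_\pm}{\pi}\int d^2b\,P(b)\int d^2x\,
\tau_\pm(|\vv x+\vv r|)\,\tau_\pm(x)\,
E_{\pm i}(\vv x+\vv r-\vv b)\,E_{\pm j}(\vv x-\vv b).
\label{direct}
\end{equation}
In the cross term, let $\vv x$ and $-\vv x'$ be the production points measured
from their respective targets. Then $\vv b=\vv r+\vv x+\vv x'$ and, symmetrized in
$i$ and $j$,
\begin{equation}
c^{\rm int}_{ij}=-\frac{\eta Z}{\pi}\Big\langle P(|\vv r+\vv x+\vv x'|)\,
E_{+i}(\vv r+\vv x')\,E_{-j}(\vv r+\vv x)\Big\rangle .
\label{cross}
\end{equation}
The average is over $\vv x$ with weight $\tau_+$ and $\vv x'$ with weight $\tau_-$.

Without absorption, $P=1$ and the average factorizes. Each factor is a radial
field, parallel to $\vv r$, so $c_\perp^{\rm int}=0$. In this case {\it $F(p)$
contains no interference, at any $p$ and $y$, for any form factor and any target
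profiles}. It is the same in $pp$ and $\overline pp$ collisions. The known
cancellation of the $p_T$-integrated interference without absorption \cite{SS}
corresponds to the single point $r=0$.

To include absorption, define $H$ and $D_\pm$ by
\begin{equation}
2c_\perp^{\rm int}=-\eta Z\,H(r),\qquad
c_\parallel^\pm-c_\perp^\pm=-\sigma_\pm D_\pm(r),
\end{equation}
and let $h=\int d^2r\,H$ and $d_\pm=\int d^2r\,D_\pm$. Equation~(\ref{F}) becomes
\begin{equation}
F(p)=C_0^{\rm dir}(p)+\int d^2r\,J_0(pr)\,
\big[\sigma_+D_++\sigma_-D_--\eta ZH\big],
\label{Fexact}
\end{equation}
where $C_0^{\rm dir}$ is the incoherent sum of the two directions. This equation is
exact. Section~5 shows that the last term is small, uniformly in $p$. The spectrum
without interference, previously available only from a calculation, is therefore
an observable.

The direct terms vanish exponentially for $r\gg\ell$. So does $H$, because $P$ is
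constant there. Hence $F(p)$ is smooth on the scale $1/\ell$, unlike $C_0$ and
$C_2$ separately.

\section{The two photon directions}

The three numbers we need are $C_0(0)$, $Z$ and the moment
\begin{equation}
Y=2\int_0^\infty\frac{dp}{p}\,C_2(p).
\end{equation}

The first is the intercept of the spectrum. The second is the strength of the
familiar two-slit pattern \cite{interfere,Zha}, which we normalize as follows. For
$r\gg\ell$ only Eq.~(\ref{cross}) survives, with $P=1$. Outside its source, each
averaged field is $\kappa K_1(\kappa r)[1+O(\kappa^2\ell^2)]$. We insert this form
in Eq.~(\ref{hankel}) at all $r$, and use $|J_2(z)|\le z^2/8$ to bound the error
made at $r\lesssim\ell$. This gives
\begin{equation}
C_2(p)\simeq\eta Z\,g(p)+O(p^2\ell^2),\qquad
g(p)=2\kappa_+\kappa_-\!\int_0^\infty\! r\,dr\,J_2(pr)K_1(\kappa_+r)K_1(\kappa_-r).
\label{plateau}
\end{equation}
The function $g$ is fixed by kinematics, and tends to one for $p\gg\kappa_+$. Thus
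$\eta Z$ is the height of a plateau in $C_2$ at $\kappa_+\ll p\ll1/\ell$.

The third number measures the absorption. Since $C_2(0)=0$, Eq.~(\ref{F}) gives
$Y=F(0)-C_0(0)$. Subtracting Eq.~(\ref{C00}) from Eq.~(\ref{Fexact}) at $p=0$, we
obtain the exact sum rule
\begin{equation}
Y=\eta Z\,(L_{+-}-h)+\sigma_+d_++\sigma_-d_- .
\label{sumrule}
\end{equation}
Apart from the small terms $h$ and $d_\pm$, the ratio $\eta Y/Z$ is $L_{+-}$, with
its full dependence on $P(b)$.

It remains to relate $L_{+-}$ to the two fluxes. Consider
\[
L_{\pm\pm}-L_{+-}=\frac1\pi\int d^2b\,P\,e_\pm(e_\pm-e_\mp).
\]
For $b\gg\ell$, the sources are effectively pointlike and $P=1$. For point sources,
the region $b\lesssim\ell$ contributes only terms that we drop. The integral can
therefore be extended to $b=0$, and Parseval's theorem gives
\begin{equation}
\lambda_\pm=\int_0^\infty\!\frac{q^2\,dq^2}{q^2+\kappa_\pm^2}
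\Big[\frac1{q^2+\kappa_\pm^2}-\frac1{q^2+\kappa_\mp^2}\Big]
=2y\coth2y-1\mp2y .
\end{equation}
For the actual sources at $b\lesssim\ell$, we may set $\kappa_\pm=0$. Gauss's law
then gives $e_\pm=N_\pm(b)/b$, where $N_\pm$ is the fraction of $\rho*\tau_\pm$
inside radius $b$. Adding the two regions,
\begin{equation}
L_{\pm\pm}-L_{+-}\simeq\lambda_\pm\mp\chi_\pm,\qquad
\chi_\pm=\frac1\pi\int\frac{d^2b}{b^2}\,P\,N_\pm(N_--N_+).
\label{diff}
\end{equation}
The $\chi_\pm$ vanish if the target has the same shape at both energies.

Now define the measured quantities
\begin{equation}
{\cal L}_\pm=\frac{\eta Y}{Z}+2y\coth2y-1\mp2y .
\end{equation}
Using Eq.~(\ref{sumrule}) to eliminate $L_{+-}$ from Eqs.~(\ref{diff}) and
(\ref{C00}), we find the main result:
\begin{equation}
L_{\pm\pm}\simeq{\cal L}_\pm+\epsilon\mp\chi_\pm,\qquad
C_0(0)+Y\simeq{\cal L}_+\sigma_++{\cal L}_-\sigma_-+R,
\label{main}
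\end{equation}
where
\begin{equation}
\epsilon=h-\frac{\eta}{Z}(\sigma_+d_++\sigma_-d_-),\qquad
R=(\sigma_++\sigma_--\eta Z)\,\epsilon-\sigma_+\chi_++\sigma_-\chi_- .
\label{R}
\end{equation}
The survival profile enters only through these remainders. The first relation in
Eq.~(\ref{main}) gives the absorbed fluxes. The second gives the sum of
${\cal L}_+\sigma_+$ and ${\cal L}_-\sigma_-$, and $Z$ gives their product. With
$G=C_0(0)+Y-R$,
\begin{equation}
{\cal L}_\pm\sigma_\pm\simeq\frac12\Big[G\pm\zeta
\sqrt{G^2-{\cal L}_+{\cal L}_-Z^2/\cos^2\delta}\,\Big],\qquad\zeta=\pm1 .
\label{solution}
\end{equation}

Two pieces of information are left over. One is the sign $\zeta$, which says which
direction contributes more to the rate. The other is the phase difference $\delta$,
which enters only at second order. In the usual derivative dispersion relation,
$\delta$ is $\pi/2$ times the difference between the exponents $d\ln|A|/d\ln W^2$
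at the two energies. It vanishes for a power law. A difference of 0.1 changes the
product $\sigma_+\sigma_-$ by 2.5\%, and the correction can be estimated from the
extracted energy dependence.

The solution is well conditioned unless
${\cal L}_+\sigma_+\approx{\cal L}_-\sigma_-$. The two roots merge at $y=0$, but
there the plateau gives $\sigma_\pm=Z/2$ directly.

\section{Size of the remainder}

We now bound $h$, $d_\pm$ and $\chi_\pm$ for every survival profile with
\begin{equation}
P(0)=0,\qquad 0\le\frac{dP}{db^2}\le\omega .
\label{class}
\end{equation}
These conditions say that central collisions are absorbed and that the edge of the
absorbing region is not too sharp. They allow an arbitrarily large absorbing
region, so they do not fix the flux. We write $\langle u^2\rangle=2a$ for the
charge density and $\langle x^2\rangle=2B_\pm$ for the targets, so that $B_\pm$ is
the forward $t$ slope. We also set $v_\pm=a+B_\pm$.

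The remainders can be evaluated at $\kappa_\pm=0$. For $h$ and $\chi_\pm$, this is
because only distances of order $\ell$ contribute. For $D_\pm$, the region
$b\gg\ell$ must also be checked. There we expand the fields in Eq.~(\ref{direct})
about the target center and average over the direction of $\vv b$. The traceless
part vanishes at $\kappa=0$, as shown below. Otherwise it starts at second order in
the expansion and is $O(\kappa^2\ell^2/b^2)$ up to $b\sim1/\kappa$, which
integrates to a term that we drop.

\paragraph{The interference term.}
The field has the form $\vv E(\vv z)=\vv z\,\psi(z)$ with $\psi\ge0$. Therefore
$E_\perp(\vv r+\vv x)=x_\perp\psi(|\vv r+\vv x|)$, which is odd under
$x_\perp\to-x_\perp$. This reflection changes $|\vv r+\vv x+\vv x'|^2$ by
$4x_\perp x'_\perp$. Averaging the integrand of Eq.~(\ref{cross}) with its mirror
image thus replaces $x_\perp x'_\perp P$ by a quantity between $0$ and
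$2\omega x_\perp^2x_\perp'^2$. Hence
\begin{equation}
0\le H(r)\le\frac{4\omega}{\pi}\,m_+(r)\,m_-(r),\qquad
m_\pm(r)=\big\langle x_\perp E_\perp(\vv r+\vv x)\big\rangle_{\tau_\pm}.
\end{equation}
To evaluate $m$, let $\hat\tau(x)=\int_x^\infty\tau(x')\,x'dx'$. Then
$\vv x\,\tau=-\nabla\hat\tau$, $0\le\hat\tau\le1/2\pi$ and $\int d^2x\,\hat\tau=B$.
Integration by parts shows that $m=\partial_\perp(\vv E*\hat\tau)_\perp$, which is
the radial field $\vv E*\hat\tau$ divided by $r$. By Gauss's law,
\begin{equation}
m(r)=\frac1{r^2}\int_{z<r}d^2z\,(\rho*\hat\tau)(z)
\le\min\Big(\frac12,\frac B{r^2}\Big).
\end{equation}
It follows that $\int d^2r\,m^2\le\pi B$. For Gaussian $\rho$ and $\tau$,
$m=B(1-e^{-r^2/2v})/r^2$ and $\int d^2r\,m^2=\pi B^2\ln2/v$. The Schwarz inequality
now gives the first line of Table~1.

\paragraph{The direct terms.}
We drop the label $\pm$ and treat transverse vectors as complex numbers, so that
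$E_x-iE_y=\int d^2u\,\rho(u)/(z-u)$. For two vectors $U$ and $V$,
\[
U_\parallel V_\parallel-U_\perp V_\perp
={\rm Re}\big[(r/\bar r)(U_x-iU_y)(V_x-iV_y)\big].
\]
Let $x_1$ and $x_2$ be the two production points in Eq.~(\ref{direct}), and let
$w_i=x_i-u_i$. The average of $1/(w-b)$ over the direction of $b$ is $1/w$ for
$|b|<|w|$ and zero otherwise. Partial fractions then give
\begin{equation}
\frac1\pi\int\frac{d^2b\,P(b)}{(w_1-b)(w_2-b)}
=-\frac{\Phi(w_1)-\Phi(w_2)}{w_1-w_2},\qquad
\Phi(w)=\bar w\,\overline P(|w|),
\end{equation}
where $\overline P(|w|)$ is the mean of $P$ over the disk of radius $|w|$. Thus
\begin{equation}
D(r)=\Big\langle\delta^2(r-x_1+x_2)\;{\rm Re}\Big[\frac r{\bar r}\,
\frac{\Phi(w_1)-\Phi(w_2)}{w_1-w_2}\Big]\Big\rangle ,
\label{D}
\end{equation}
with the $x_i$ distributed as $\tau$ and the $u_i$ as $\rho$.

Equation~(\ref{D}) involves $P$ only at impact parameters where the charge of one
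proton overlaps the target profile of the other. If all such collisions are
absorbed, a single photon direction gives no $\cos2\phi$ modulation, whatever the
target shape. This is why $C_2$ isolates the interference.

In general, Eq.~(\ref{class}) gives
\[
\Big|\frac{\partial\Phi}{\partial\bar w}\Big|=P\le\omega|w|^2,\qquad
\Big|\frac{\partial\Phi}{\partial w}\Big|=P-\overline P
=\frac1{|w|^2}\int_0^{|w|^2}\!b^2\,\frac{dP}{db^2}\,db^2\le\frac{\omega|w|^2}2 .
\]
The divided difference in Eq.~(\ref{D}) is therefore at most $3\omega/2$ times the
mean of $|w|^2$ on the segment joining $w_1$ and $w_2$. Averaged over the $w_i$,
that mean is $\frac23\cdot2v$. Hence $\int d^2r\,|D|\le2\omega v$.

For Gaussian shapes we can do better. The midpoint $(w_1+w_2)/2$ is then
independent of both $r$ and $\Delta=w_1-w_2$, and has variance $v/2$ per component.
Averaging over it replaces $P$ by its Gaussian smoothing $P_s$, which obeys
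$0\le P_s(b)\le\omega(b^2+v)$. The real part in Eq.~(\ref{D}) becomes
$\overline P_s(|\Delta|/2)\cos2\vartheta$, where $\vartheta$ is the angle between
$r$ and $\Delta$.

At fixed $|r|$ and $|\Delta|$, this angle has the weight $e^{c\cos\vartheta}$ with
$c\ge0$. So $\langle\cos2\vartheta\rangle=I_2(c)/I_0(c)\ge0$, and $D\ge0$. At fixed
$\Delta$, the vector $r$ is Gaussian, with mean $B\Delta/v$ and variance $2aB/v$
per component. The Gaussian integral gives
\begin{equation}
\langle\cos2\vartheta\rangle=1-\frac{1-e^{-\mu}}{\mu},\qquad
\mu=\frac{B\xi}a,\qquad\xi=\frac{|\Delta|^2}{4v}.
\end{equation}
The variable $\xi$ is distributed as $e^{-\xi}$, and
$\overline P_s(|\Delta|/2)\le\omega v(1+\xi/2)$. Integrating over $\xi$,
\begin{equation}
0\le d\le\omega\Big[v+\frac B2-\frac{av}B\ln\frac va\Big].
\end{equation}

\paragraph{The change of shape.}
Suppose the target expands with energy, in the sense that $N_+\le N_-$. For
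Gaussians this just means $B_+\ge B_-$. We have $P\le\omega b^2$, $N_\pm\le1$ and
$\int db^2\,(1-N_\pm)=2v_\pm$. Equation~(\ref{diff}) then gives
$0\le\chi_\pm\le2\omega(B_+-B_-)$.

\begin{table}[t]
\centering
\begin{tabular}{l|c|c|c}
 & Any shapes & Gaussian shapes & Example\\
\hline
$h=\int d^2r\,|H|$ & $4\omega\sqrt{B_+B_-}$
 & $4\ln2\;\omega B_+B_-/\sqrt{v_+v_-}$ & 0.085\\[2pt]
$\int d^2r\,|D_\pm|$ & $2\omega v_\pm$
 & $\omega\big[v_\pm+\frac{B_\pm}2-\frac{av_\pm}{B_\pm}\ln\frac{v_\pm}a\big]$
 & 0.084, 0.061\\[2pt]
$\chi_\pm$ & $2\omega(B_+-B_-)$ & $2\omega(B_+-B_-)$ & 0.040\\
\hline
\end{tabular}
\caption{Upper bounds on the remainders, for any survival profile obeying
Eq.~(\ref{class}). The last line assumes $N_+\le N_-$. The last column evaluates
the Gaussian bounds for the $J/\psi$ example of Section~6.}
\end{table}

\medskip
Since $|J_0|\le1$, the first two lines of Table~1 also bound the last term of
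Eq.~(\ref{Fexact}) at every $p$.

\section{Experimental Feasibility}

As an example, take the $J/\psi$ at $\sqrt s=13$ TeV and $y=3$, where
$W_+\approx900$ GeV and $W_-\approx45$ GeV. The fits collected in Ref.~\cite{MS}
give $B_+\approx6.0$ GeV$^{-2}$, $B_-\approx4.4$ GeV$^{-2}$ and
$\sigma_+/\sigma_-\approx10$. We use $\delta=0$, and $a=5.6$ GeV$^{-2}$ to match
the radius of the dipole form factor.

A common choice of survival profile is $P=(1-e^{-b^2/2b_0^2})^2$ with
$b_0^2\approx20$ GeV$^{-2}$ \cite{Sartre}. Its largest slope is $1/(4b_0^2)$, so we
set $\omega=0.0125$ GeV$^2$. For point sources this profile gives
$L_{\pm\pm}\simeq\ln[e^{-\gamma_E}/(b_0^2\kappa_\pm^2)]-1$, where $\gamma_E$ is
Euler's constant. We therefore take ${\cal L}_+=6$ and ${\cal L}_-=18$ as
representative measured values. These inputs serve only to size the remainder.

Then $Z=6.32\,\sigma_-$, and the Gaussian bounds in Eq.~(\ref{R}) give
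\begin{equation}
-0.143\le\epsilon\le0.085,\qquad -1.07\le R/\sigma_-\le0.44 .
\end{equation}
For comparison, ${\cal L}_+\sigma_++{\cal L}_-\sigma_-=78\,\sigma_-$. Setting $R=0$
in Eq.~(\ref{solution}) therefore changes each of $\sigma_+$ and $\sigma_-$ by less
than 3\%. The bounds for arbitrary shapes give less than 9\%. The other root has
$\sigma_+/\sigma_-=0.9$, so choosing $\zeta$ requires only the knowledge that the
cross section rises with energy. With Gaussian shapes, $F(p)$ differs from the
incoherent spectrum by at most $1.5\,\sigma_-$, whereas the interference it removes
is about $44\,\sigma_-$ at $p=0$.

There is no need to resolve momenta as small as $\kappa_\pm$. The sum
$C_0(0)+Y=F(0)$ follows from extrapolating the smooth function $F(p)$. The part of
$Y$ from $p\ll1/\ell$ is fixed by Eq.~(\ref{plateau}).

The main difficulty is statistics. The plateau corresponds to
$\langle\cos2\phi\rangle=-C_2/4C_0$, whose magnitude is 2--3\% in the example. The
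LHCb sample contains $3\times10^5$ exclusive $J/\psi$ \cite{LHCb}, of which roughly
1\% have $p<50$ MeV. This gives a statistical error of about 1.3\% on
$\langle\cos2\phi\rangle$, even with all rapidities combined. Measuring $Z$ to a few
percent in this way needs at least a hundred times more events. The spectrum itself
can help: by Eq.~(\ref{F}), $C_0$ varies as $\eta Z\ln p^2$ across the plateau. The
formulas apply equally to the $\Upsilon$, but its rate is much lower.

Our bounds hold within Eq.~(\ref{amp}), and do not cover effects that it omits.
These include the magnetic coupling of the proton, odderon exchange, a
$t$-dependent phase, corrections in $p/M_V$ and helicity flip in $\gamma p\to Vp$.
The last two matter because they can add to $C_2$ a term proportional to $p^2C_0$,
which would bias $Y$. Such a term persists at large $p$, where the interference has
died away, and would have to be measured there and subtracted. Proton dissociation,
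feed-down and $\gamma\gamma\to\mu^+\mu^-$ must be subtracted from both $C_0$ and
$C_2$.

\section{Conclusions}

The interference between the two photon directions is polarized along the
separation of the two production points. This makes it possible to remove it from
the $p_T$ spectrum, and to measure the absorbed photon flux from a moment of the
$\cos2\phi$ modulation. Together with the plateau of that modulation, these results
give the forward photoproduction cross sections at both $W_+$ and $W_-$, up to a
choice of root and a second-order phase correction.

Within the eikonal description, the result is exact up to terms of order
$\kappa_+^2\ell^2\ln(1/\kappa_+\ell)$ and a remainder that is bounded by the proton
radii and the steepness of the survival profile. With enough events, the two
external inputs to present $pp$ analyses could be replaced by measurements on the
same data, and the gap survival models could be tested directly.

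\end{document}
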